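\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\gB}{\mathsf B}
\newcommand{\gC}{\mathsf C}
\newcommand{\gD}{\mathsf D}
\newcommand{\gT}{\mathsf T}
\newcommand{\bs}{\mathbf s}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}

\title{The maximum degree of random planar graphs across the sparse--dense transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(n,m)$ be the uniform random planar graph with $n$ labelled vertices and $m$ edges. Kang and Missethan proved that its maximum degree is concentrated on two values if $m\le n+n^{1-\delta}$. We extend this to all $m\le n+o(n)$, and show that the maximum degree departs from that of a random tree when $m-n$ passes $n(\log\log n/\log n)^2$. For $m=\fl{\mu n}$ with $1<\mu<3$ we prove that it equals $(\log n-\frac12\log\log n)/\log w$ up to an error that is bounded in probability, where $w=w(\mu)$ is explicit. These results answer two questions of Kang and Missethan. The second one also holds for the uniform planar graph on $n$ vertices, where it replaces the $O(\log\log n)$ error of Drmota, Gim\'enez, Noy, Panagiotou, and Steger by a bounded one.
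\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
Bollob\'as \cite{Bol} showed that the maximum degree $\Delta$ of the random graph $G(n,m)$ takes one of two values with high probability (\emph{whp}) as long as $m=o(n\log n)$. We study the corresponding problem for $P(n,m)$, a uniform element of the class $\mathcal P(n,m)$ of planar graphs on $[n]$ with $m$ edges, and for $P(n)$, a uniform planar graph on $[n]$.

For random planar \emph{maps} the distribution of $\Delta$ was found by Gao and Wormald \cite{GW}. Less is known for graphs. McDiarmid and Reed \cite{MR} proved that $\Delta(P(n))$ has order $\log n$, and Drmota, Gim\'enez, and Noy \cite{DGN} computed the limiting degree distribution. The sharpest result on $\Delta(P(n))$ that we know of is due to Drmota, Gim\'enez, Noy, Panagiotou, and Steger.

\begin{thm}[\cite{DGNPS}]\label{thm:DGNPS}
Whp $|\Delta(P(n))-c\log n|=O(\log\log n)$, where $c\approx2.529$.
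\end{thm}

The model $P(n,m)$ was treated by Kang and Missethan. Let $\nu=\nu(n)\sim\log n/\log\log n$ be the positive solution of $(\nu+1/2)\log\nu-\nu=\log n$.

\begin{thm}[{\cite[Theorems 1.4, 1.6, and 1.10]{KM}}]\label{thm:KM}
Let $P=P(n,m)$ and fix $\delta,\varepsilon>0$.
\begin{enumerate}
\item If $m\le n+n^{1-\delta}$, then $\Delta(P)$ is concentrated on two consecutive values. If also $m\ge n$, then whp
\begin{equation}\label{eq:tree}
\fl{\nu-\varepsilon}+1\le\Delta(P)\le\fl{\nu+\varepsilon}+1.
\end{equation}
\item If $m=\fl{\mu n}$ with $\mu\in(1,3)$, then no set of bounded size contains $\Delta(P)$ whp.
\end{enumerate}
\end{thm}

They asked whether concentration on a bounded set persists up to $m=n+o(n)$, and what the order of $\Delta(P)$ and the size of its window are for $m=\fl{\mu n}$ \cite[Questions 10.2 and 10.3]{KM}. We answer both questions.

\subsection{Main results}
Two-point concentration holds throughout the sparse regime.

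\begin{thm}\label{thm:two}
If $m\le n+o(n)$, then there is $D=D(n)$ such that whp $\Delta(P(n,m))\in\{D,D+1\}$.
\end{thm}

By Theorem~\ref{thm:KM}(b), the term $o(n)$ cannot be replaced by $\varepsilon n$. In the new range the two values are not always those in \eqref{eq:tree}.

\begin{thm}\label{thm:where}
Let $P=P(n,n+t)$ with $0<t=o(n)$, and put $t^*=n(\log\log n/\log n)^2$.
\begin{enumerate}
\item Whp
\[
\Delta(P)=(1+o(1))\frac{\log n}{\min\{\log\log n,\ \frac12\log(n/t)\}}.
\]
\item If $t=o(t^*)$, then \eqref{eq:tree} holds whp for every fixed $\varepsilon>0$.
\item If $t=\omega(t^*)$, then $\Delta(P)-\nu\to\infty$ in probability.
\end{enumerate}
\end{thm}

For the dense regime we use the parametrisation of \cite{BGW,GN}.

\begin{definition}\label{def:par}
For $\tau\in(0,1)$ let
\begin{align*}
y&=\frac{1+2\tau}{(1+3\tau)(1-\tau)}\exp\left(-\frac{\tau^2(1-\tau)(18+36\tau+5\tau^2)}{2(3+\tau)(1+2\tau)(1+3\tau)^2}\right)-1,\\
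w&=\frac1y\left(\frac1{1-\tau}\exp\left(-\frac{\tau(1-\tau)(6+\tau)}{2(3+\tau)(1+3\tau)}\right)-1\right).
\end{align*}
Let $\rho=\rho(y)$ be the radius of convergence in $x$ of $\sum_{n,m}|\mathcal P(n,m)|x^ny^m/n!$, and let $\mu=\mu(\tau)=-y\rho'(y)/\rho(y)$.
\end{definition}

Every $\mu\in(1,3)$ arises in this way \cite{GN}. We write $O_P(1)$ for a sequence of random variables that is bounded in probability.

\begin{thm}\label{thm:dense}
Fix $\tau\in(0,1)$ and let $m=\mu n+O(\sqrt n)$. Then
\[
\Delta(P(n,m))=\frac{\log n-\frac12\log\log n}{\log w}+O_P(1).
\]
\end{thm}

Thus a window whose length tends to infinity arbitrarily slowly suffices, which matches Theorem~\ref{thm:KM}(b). The graph $P(n)$ has $\mu n+O_P(1)\sqrt n$ edges, where $\mu$ corresponds to $y=1$ \cite[Theorem 2]{GN}. Conditioning on the number of edges therefore sharpens Theorem~\ref{thm:DGNPS}.

\begin{coro}
Let $w\approx1.48489$ be the value at $y=1$ and let $c=1/\log w$. Then
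\[
\Delta(P(n))=c\log n-\frac c2\log\log n+O_P(1).
\]
\end{coro}

\subsection{Outline of the paper}
Section~\ref{sec:pre} states the results that we quote, and Section~\ref{sec:strategy} explains the method. Sections~\ref{sec:trees} and~\ref{sec:dec} analyse random trees and random decorations. In Section~\ref{sec:transfer} we compare $P(n,m)$ with a sequence of independent pieces built from them. The main results are proved in Sections~\ref{sec:dense} and~\ref{sec:sparse}, and Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Generating functions}
The \emph{size} of a graph $H$ is the pair $(v(H),e(H))$ of its numbers of vertices and edges. A single edge counts as 2-connected. A \emph{network} is a connected graph with two ordered unlabelled \emph{poles} that is 2-connected and planar once the poles are made adjacent. Poles are not counted in $v(\cdot)$. Let $\gB$, $\gC$, and $\gD$ be the exponential generating functions of 2-connected planar graphs, connected planar graphs, and networks, where $x$ marks vertices and $y$ marks edges. Put
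\[
R=\frac{(1+3\tau)(1-\tau)^3}{16\tau^3},\qquad z=\frac{3\tau^2}{(1-\tau)(1+3\tau)},\qquad q=\frac{3\tau}{1+3\tau}.
\]
The following facts are from \cite{BGW} and \cite{GN}. For general $y$, see the proof of Theorem~3 and the appendix in \cite{GN}.

\begin{thm}[\cite{BGW,GN}]\label{thm:GN}
We have $\gB_y=x^2(1+\gD)/(2+2y)$. For all $\tau\in(0,1)$ we have $dy/d\tau>0$ and
\[
\gD(R,y)=z,\qquad R\,\gB_{xx}(R,y)<1,\qquad \rho=Re^{-\gB_x(R,y)},\qquad\rho\,\gC_x(\rho,y)=R.
\]
The values of $\gD_x$, $\gB_x$, and $\gB_{xx}$ at $(R,y)$ are given by explicit functions of $\tau$, which are analytic on $(0,1)$ and meromorphic at $0$.
\end{thm}

Let $\gT(x,\zeta,s)$ count rooted 3-connected planar maps by vertices, edges, and degree of the root vertex. The next result is needed only for Theorem~\ref{thm:dense}.

\begin{thm}[{\cite[Section 5]{DGN}}]\label{thm:DGN}
Let $U=x\zeta(1+V)^2$ and $V=\zeta(1+U)^2$. Then
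\[
\gT=x^2\zeta^2s^2\left(\frac1{1+\zeta s}+\frac1{1+x\zeta}-1-\frac{g_1-(1+U-s)\sqrt{g_2}}{2s(1+\zeta s)(1+U+V)^3}\right),
\]
where, with $g=(1+U)^2+4V+6UV+2U^2V+5V^2+3UV^2+2V^3$,
\begin{align*}
g_1&=(1+U)^2\big(U+(1+V)^2\big)+\big(g+UV(1+U)\big)s-UVs^2,\\
g_2&=(1+U)^2\big(U+(1+V)^2\big)^2-2UVgs+U^2V^2s^2.
\end{align*}
\end{thm}

For $x=R$, the series $U$ and $V$ have a square-root singularity at $\zeta=z$, where $U=1/(3\tau)$ and $V=(1+3\tau)/(3-3\tau)$ \cite{BGW}.

\begin{lem}\label{lem:small}
As $\tau\to0$ we have $\log(\rho y)=-1-\Theta(\tau^2)$ and $\mu-1=\Theta(\tau^2)$.
\end{lem}
\begin{proof}
Expanding gives $y=16\tau^3+O(\tau^4)$, so $Ry=1+O(\tau)$. Cycles are 2-connected, and every 2-connected graph other than an edge has $v\le e$. Hence $Ry<1$ and
\[
\frac{y(Ry)^2}{2(1-Ry)}\le\gB_x(R,y)-Ry\le\frac yR\Big(\gB_y(R,y)-\frac{R^2}2\Big)\le\frac z2 .
\]
Thus $\log(\rho y)=\log(Ry)-Ry-\Theta(\tau^2)=-1-\Theta(\tau^2)$. This function is meromorphic and bounded at $0$, hence analytic there. So $\mu-1=-d\log(\rho y)/d\log y=\Theta(\tau^2)$.
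\end{proof}

\subsection{Conventions}
From now on $P=P(n,m)$, and we are in one of two cases.
\begin{itemize}
\item[(S)] $m=n+t$ with $t=o(n)$ and $t=n^{1-o(1)}$. We choose $\tau=\Theta(\sqrt{t/n})$ such that $\mu=m/n$.
\item[(D)] $\tau$ is fixed and $m=\mu n+O(\sqrt n)$.
\end{itemize}
The letters $c,C$ denote positive constants, and $K$ denotes a quantity of the form $C\tau^{-C}$. All three may change at each occurrence. So $K=n^{o(1)}$ in case (S), and $K$ is a constant in case (D). By Theorem~\ref{thm:GN}, the numbers $y,R,z,q,\rho$ and the values of $\gD_x$, $\gB_x$, and $1-R\gB_{xx}$ at $(R,y)$ lie between $1/K$ and $K$.

We often use the von Bahr--Esseen inequality \cite{BE}: martingale differences $I_j$ satisfy $\EE|\sum I_j|^{4/3}\le C\sum\EE|I_j|^{4/3}$.

\subsection{Decorations}
A \emph{vertex decoration} is a connected planar graph with a root vertex. An \emph{edge decoration} is a network in which each non-pole vertex is identified with the root of a vertex decoration. A vertex of a decoration is \emph{interior} if it is neither the root nor a pole of that decoration.

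Give a labelled graph the \emph{weight} $\rho^vy^e/v!$. Vertex decorations, edge decorations, and all planar graphs have total weights $R$, $z$, and $e^{\gC(\rho,y)}$, respectively. Normalising defines \emph{random decorations} and the \emph{Boltzmann graph}. Let $Y$ be the root degree of a random vertex decoration, and let $\xi\ge1$ be the degree of a given pole of a random edge decoration. The two poles give the same law.

Let $M$ be a 3-connected component of a planar graph $H$ in the sense of Tutte's decomposition. Then $H$ is obtained in a unique way by substituting decorations for the vertices and edges of $M$ and adding a disjoint planar graph, the \emph{fragment}. Conversely, every such substitution gives a planar graph with $M$ as a 3-connected component. The 3-connected components of $H$ have $O(v(H))$ vertices in total.

\subsection{Closure of binary trees}
A \emph{binary tree} is a plane tree whose vertices have degree three (\emph{nodes}) or one (\emph{leaves}), with the nodes properly coloured black and white. The edge at a leaf is a \emph{stem}.

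Walk counterclockwise around the tree. Whenever a stem is followed by three sides of ordinary edges, attach its free end to the end of the third side. This closes a quadrangle and makes the stem an ordinary edge. When no such step is possible, attach the remaining stems to a surrounding hexagon so that all bounded faces are quadrangles. The result is the \emph{closure}. Leaves correspond to bounded faces: a leaf is assigned the face that its stem closes or, for a stem attached to the hexagon, the face following it. A map is \emph{irreducible} if it has at least four faces and all its 4-cycles bound faces.

\begin{thm}[{\cite[Theorems 1.1 and 3.1, Section 4]{FPS}}]\label{thm:FPS}
The closure does not depend on the order of the steps. It is a bijection from binary trees to bicoloured irreducible dissections of the hexagon into quadrangles. Drawing the black diagonal of each face is a bijection from bicoloured irreducible quadrangulations of the sphere to 3-connected planar maps.
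\end{thm}

The corners of a 3-connected map $M$ are the edges of its quadrangulation. Deleting one of these edges leaves an irreducible dissection of the hexagon, and so defines a binary tree. The tree determines $M$ and the corner up to a bounded number of choices. The vertices of $M$ are the black nodes and three \emph{outer} vertices. The edges of $M$ are the leaves and two further edges. By the \emph{degree} of a black node we mean its degree in the closure, which is its degree in $M$.

\subsection{Core and forest}\label{sub:core}
The \emph{complex part} $Q$ of $P$ is the union of the components with at least two cycles, and the \emph{core} is the 2-core of $Q$. Let $n_Q$ and $n_c$ be their orders, and let $\ell=e(Q)-n_Q$. The core has at most $2\ell$ vertices of degree at least three. They are joined by at most $3\ell$ paths, possibly closed, whose inner vertices have degree two.

Given $P\setminus Q$ and the vertex set of the core, the core and the forest attached to it are uniform and independent. The forest has a Pr\"ufer code consisting of $n_Q-n_c-1$ uniform vertices of $Q$ and one uniform core vertex, all independent. Each vertex occurs in the code as often as it has children \cite[Theorem 6.1]{KM}.

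\section{Proof strategy}\label{sec:strategy}
In the range of Theorem~\ref{thm:KM}(a) the core has bounded degree, and the maximum degree comes from the forest. For larger $m$ the core takes over. We then have to show that its rare vertices of large degree appear almost independently.

We encode the largest 3-connected component by a binary tree, attach the decorations to its nodes and leaves, and cut the result into \emph{cells}. We show that about half of the cells, taken consecutively, have density at most $K$ with respect to independent cells. Degrees are not local functions of the tree. A grafting argument shows, however, that even an exceptionally large degree can almost always be read from few consecutive cells.

In case (D) the loss $K$ is a constant, and this gives a bounded window. In case (S) the loss is polynomial in $1/\tau$. It is absorbed by error probabilities of the form $\exp(-c\tau^{-1/2})$, and a switching then reduces the window to two values.

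Several ingredients have earlier sources. Boltzmann generation of planar graphs through the closure is due to Fusy \cite{Fusy}, and Boltzmann samplers were applied to $\Delta$ in \cite{DGNPS}. The view of $P(n)$ as a decorated giant 3-connected component is developed in \cite{GNR,Stu}. Labelled binary trees like ours are linked to irreducible maps in \cite{BG}. Lemma~\ref{lem:walk} uses the Bernoulli part method \cite{DM}. Section~\ref{sec:sparse} builds on the core and forest analysis of \cite{KL,KM}, and vertex splitting was used to bound $\Delta$ in \cite{MR}.

\section{Degrees in the closure of a random tree}\label{sec:trees}

\subsection{Trees and words}
Root a binary tree at a black node. The root has three \emph{slots}, each holding a leaf or a node. Every other node has two slots, called first and second in contour order. A \emph{planted tree} has a black root with only two slots.

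We write $\QQ$ for the law of all our models with independent choices. Under $\QQ$, a slot of a black node holds a node with probability $(1+3\tau)/4$, and a slot of a white node holds a node with probability $1-q$. The product of these probabilities is $1/4$. Hence the black nodes form a critical Galton--Watson tree, with bounded offspring whose variance is bounded away from zero. In particular, this tree reaches depth $h$ with probability $O(1/h)$ and has at least $h$ nodes with probability $O(h^{-1/2})$.

Let $T^*$ be the random tree whose root has three slots, and let $\sigma_d$ be the probability that its root has degree at least $d$. Replacing a leaf by a node with two leaves multiplies the probability of an outcome by $z$ if the node is white, and by $Rz$ if it is black. So an outcome with $i$ black nodes and $f$ leaves has probability
\begin{equation}\label{eq:law}
c_\tau R^iz^f,\qquad\text{where }1/K\le c_\tau\le K.
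\end{equation}
In particular, $T^*$ is invariant under re-rooting at a uniform black node. Moreover, for any set $\mathcal S$ of binary trees with $i$ black nodes,
\begin{equation}\label{eq:maps}
\sum R^{v(M)}z^{e(M)}\le\frac Ki\,\QQ(T^*\in\mathcal S),
\end{equation}
where the sum is over 3-connected maps with a marked corner whose tree lies in $\mathcal S$.

The \emph{cell} of a black node records its white children and which of their slots hold black nodes. Let $\chi$ be the number of these black grandchildren, so that $\EE\chi=1$. Listing the cells in depth-first order encodes a planted tree by a word. We call such words \emph{complete}. Two complete subwords of a word are nested or disjoint. A \emph{fringe tree} of a binary tree is a planted tree cut off by deleting one edge.

\subsection{Reading off a degree}
Let $u$ be a black node, viewed as the root. Give its three slots the \emph{label} $-3$. If a slot with label $\lambda$ holds a node, give the first and second slots of that node the labels $\lambda-1$ and $\lambda+1$. Slots with even labels belong to white nodes. A leaf is \emph{active} for $u$ if it has label $0$ and no later leaf in the same branch at $u$ has a negative label.

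A \emph{shield} of $u$ is a fringe tree containing $u$ in which the path from the root to $u$ uses at least eight more second slots than first slots.

\begin{lem}\label{lem:read}
The stems attached to $u$ in the closure are those of its active leaves. Hence a black node of degree $d$ has $d-3$ active leaves. If $u$ has a shield, then all faces at $u$ are closed by steps inside the shield.
\end{lem}
\begin{proof}
Define a height along the contour that rises by $2$ at each stem and falls by $1$ along each side of any other edge. By induction, going round the content of a slot raises the height by $2$. If a slot holding a node is entered at height $h$, then the slots of that node are entered at heights $h-1$ and $h+1$. A closure step replaces the increments $2,-1,-1,-1$ by $-1$. So a stem starting at height $h$ is attached to the next corner of height $h-1$, if there is one.

Suppose a branch at $u$ is entered at height $H-2$ and left at height $H$. A slot of label $\lambda$ in it is entered at height $H+1+\lambda$. A stem is attached to the corner at the end of the branch exactly when it starts at height $H+1$ and the contour stays above $H$ until that corner. Such a stem lies in the branch. Local minima of the height are starting points of stems, so the condition says that the leaf is active.

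In a shield, each corner of $u$ is at least $4$ higher than all corners of the root. Consider a corner of $u$ of height $H$. The last earlier corner of height less than $H$ is followed by a stem. That stem is attached beyond our corner, at height at least $H-3$, and therefore inside the shield. It separates our corner from the outer face.
\end{proof}

\emph{Grafting at $u$} means refilling the slots of the $d-3$ active leaves arbitrarily. Each active leaf contributes a factor $q$ to the probability of a tree $T$. So the trees obtainable from $T$ have total probability $q^{3-d}\QQ(T)$. At least half of this comes from \emph{small} graftings, those in which the new contents have at most $Cd^2$ slots altogether. For simultaneous grafting at two nodes of degrees $d,d'$ the same holds with $q^{6-d-d'}$ and $C(d+d')^2$.

\begin{lem}\label{lem:graft}
\begin{enumerate}
\item A tree with a marked black node $u$ arises by a small grafting at $u$ from at most $Cd^6$ trees in which $u$ has degree $d$.
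\item Let $j\in\{1,2\}$. A planted tree arises in at most $CL^{8j}$ ways from a planted tree with at most $L$ black nodes by a small grafting at $j$ nodes that have shields in it.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a branch at $u$, and let $s$ be the slot of its first active leaf. No slot of label $0$ after $s$ holds a node, since the first leaf below that node would have a negative label. After grafting, the other refilled slots of the branch are therefore the maximal ones among the slots of label $0$ that lie entirely after $s$. So $s$ determines them. Every slot of label $0$ entered after $s$ belongs to the refilled part. Hence $s$ is among the last $Cd^2$ slots of label $0$ in the branch. There are three branches, and (a) follows.

In (b) the new tree has $O(L^2)$ slots. Specify the $j$ nodes, and specify the slot $s$ for each of their $3j$ branches. The contour interval from $s$ to the end of its branch stops at the first passage below its initial height. Any two of these intervals are therefore nested or disjoint. A refilled slot inside an interval belongs to that interval or to one nested in it. We can thus undo the graftings as above, innermost intervals first.
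\end{proof}

\subsection{The degree distribution}
Take a two-sided infinite word of independent cells, with black nodes $u_j$ for $j\in\mathbb Z$. For a planted tree $T$ and a black node $u$ of $T$, the word of $T$ occurs with $u$ at position $0$ with probability $\QQ(T)$. Each path of $2h$ slots is present with probability $4^{-h}$. It follows that $u_0$ has an infinite line of ancestors, that the slots on this line are first or second independently with probability $1/2$, and that the slots beside the line are filled independently according to $\QQ$.

In particular, $u_0$ has a shield almost surely, and so it has a degree. Let $p_d$ be the probability that this degree is $d$, and let $p_{\ge d}=\sum_{j\ge d}p_j$. Given $L$, call a node \emph{visible} if some complete subword of length at most $L$ is a shield for it.

\begin{lem}\label{lem:deg}
For all $d,d'\ge3$, $L\ge1$, and $j\ne0$ the following hold.
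\begin{enumerate}
\item $p_{\ge d}\ge\sigma_d/2\ge cd^{-8}q^{d-3}$.
\item The node $u_0$ is invisible with probability at most $CL^{-1/6}$. It is invisible and has degree $d$ with probability at most $Cd^6q^{d-3}L^{-1/6}$.
\item The nodes $u_0,u_j$ are both visible and have degrees $d,d'$ with probability at most $CL^{18}q^{d+d'-6}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If a branch at $u$ starts with a node, then all its active leaves lie in the second slot of that node, because the first leaf in this slot has a negative label. View the parent of $u_0$ from $u_0$. With probability $1/2$ its second slot is beside the line of ancestors. This gives $p_{\ge d}\ge\sigma_d/2$.

In $T^*$, with probability at least $c$ we reach a slot of label $2$ from a given slot of the root by following second slots only. Below that slot, call a slot a \emph{hit} if it is the first of label $0$ on its path. Let $A$ count the hits at depths between $h$ and $2h$. Then $\EE A$ is the probability that a simple random walk started at $2$ first visits $0$ in this time range, so $\EE A\ge ch^{-1/2}$. Also $\QQ(A>0)\le C/h$ and $\EE A^2\le Ch^3$. By the Cauchy--Schwarz inequality,
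\[
ch^{-1/2}\le Cd/h+\big(Ch^3\,\QQ(A\ge d)\big)^{1/2}.
\]
Taking $h$ to be a large multiple of $d^2$ gives $\QQ(A\ge d)\ge cd^{-8}$. The set of all hits is determined without looking at their contents. With probability $q^{d-3}$ the last $d-3$ hits hold leaves, and these leaves are then active.

(b) Let $h=\fl{L^{1/3}}$. A simple random walk fails to reach $8$ in $2h$ steps with probability $O(h^{-1/2})$. The fringe tree at the $h$-th black ancestor has more than $L$ black nodes with probability $O(hL^{-1/2})$. This proves the first bound.

Now let $h\ge L$, and consider the outcomes of that fringe tree in which $u_0$ has a shield, has degree $d$, and is invisible. Grafting at $u_0$ preserves the line of ancestors and only enlarges fringe trees, so $u_0$ stays invisible. By Lemma~\ref{lem:graft}(a), these outcomes have probability at most $Cd^6q^{d-3}L^{-1/6}$. Let $h\to\infty$.

(c) If the two shields are nested, there are at most $L$ positions for the start of the larger one. By Lemma~\ref{lem:graft}(b), each position contributes at most $CL^{16}q^{d+d'-6}$. Disjoint subwords are independent, so disjoint shields contribute at most $CL^9q^{d-3}\cdot CL^9q^{d'-3}$.
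\end{proof}

\begin{lem}\label{lem:tail}
For fixed $\tau$ we have $p_d=\Theta(d^{-1/2}q^d)$ as $d\to\infty$.
\end{lem}
\begin{proof}
Put $x=R$ and $\zeta=z(1-\eta^2)$. Then $U$ and $V$ are analytic in $\eta$, and $1+U=1/q-a\eta+O(\eta^2)$ with $a>0$. Write $\gT=\sum_j\gT_j(s)\eta^j$. Substitution in Theorem~\ref{thm:DGN} shows that the poles at $s=-1/\zeta$ cancel. It also shows that for $\eta=0$ the roots of $g_2$ are $1/q$ and the larger number $(3+\tau)^2/(q(1-\tau)^2)$. So each $\gT_j$ is analytic outside $[1/q,\infty)$.

Let $W=1/q-s$. Near $\eta=W=0$, the function $\gT$ is an analytic function plus a non-vanishing analytic multiple of
\[
\big(W-a\eta+O(\eta^2)\big)\big(W+a'\eta+O(\eta^2)\big)^{1/2}
\]
for some $a'$. By \eqref{eq:maps} we have $\gT_\zeta(R,z,1)<\infty$, so $\gT_1=0$. The coefficient of $\eta W^{1/2}$ must then vanish, which gives $a'=2a$. Since $(1-h)\sqrt{1+2h}=1-\frac32h^2+h^3+\cdots$, the function $\gT_3$ is asymptotic to a non-zero multiple of $W^{-3/2}$. By singularity analysis \cite[Chapter VI]{FS}, $|[s^d]\gT_3|=\Theta(d^{1/2}q^d)$.

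It remains to relate $\gT_3$ to $p_d$. Fix $d$ and $\varepsilon>0$, and let $\bar f$ be the expected number of leaves in a cell. Call a map \emph{typical} if the proportion of its corners at vertices of degree $d$ is within $\varepsilon$ of $dp_d/(2\bar f)$. Apply Hoeffding's inequality to the numbers of leaves, of invisible nodes, and of visible nodes of degree $d$ in a word, with $L$ large and fixed. These are sums of bounded, finitely dependent variables. With Lemma~\ref{lem:deg}(b) and \eqref{eq:maps}, we find that atypical maps with $i$ vertices contribute $e^{-\Omega(i)}$ to $\gT(R,z,1)$. Hence
\[
\Big|[s^d]\gT_{\zeta\zeta}(R,\zeta,s)-\frac{dp_d}{2\bar f}\,\gT_{\zeta\zeta}(R,\zeta,1)\Big|\le\varepsilon\,\gT_{\zeta\zeta}(R,\zeta,1)+O(1).
\]
Multiply by $\eta$, and let first $\eta$ and then $\varepsilon$ tend to $0$. This gives $[s^d]\gT_3=dp_d\gT_3(1)/(2\bar f)$, and the lemma follows.
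\end{proof}

\section{Random decorations}\label{sec:dec}
Given $k\ge3$, call a vertex \emph{high} if its degree in the decorated graph is at least $k$. With independent copies $\xi_j$ of $\xi$, independent of $Y$, put
\[
f_k(d)=\QQ(Y+\xi_1+\dots+\xi_d\ge k),\qquad\pi_k=\sum_{d\ge3}p_df_k(d).
\]
The function $f_k$ is non-decreasing and equals $1$ for $d\ge k$. So $\pi_k\ge p_{\ge d}f_k(d)$. As $q\le3/4$, Lemma~\ref{lem:deg}(a) gives, for every fixed $j$,
\begin{equation}\label{eq:sum}
\sum_{d\ge3}d^jq^{d-3}f_k(d)\le n^{o(1)}\pi_k\qquad(3\le k\le\log^2n).
\end{equation}

\begin{lem}\label{lem:GW}
Consider a multitype Galton--Watson process. Suppose that, for every initial type, the total progeny $J$ has mean at most $K$ and the number of children has $4/3$-th moment at most $K$. Then $\EE J^{4/3}\le K$. If $s\le n$ and $n^{0.9}\le h\le n^{-0.001}s$, then the probability that $J\ge s$ while no individual has more than $h$ children is $n^{-\omega(1)}$.
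\end{lem}
\begin{proof}
Reveal the children of one individual at a time, and let $I_j$ be the increments of the conditional expectation of $J$. They vanish after step $J$. Before that they have conditional $4/3$-th moments at most $K$, so $\EE|J-\EE J|^{4/3}\le K\EE J$.

We always have $I_j\ge-K$, and $I_j\le Kh$ if at most $h$ children are revealed. Let $\theta=1/(Kh)$ and $I_j'=\min\{I_j,1/\theta\}$. Conditionally on the past, $\EE e^{\theta I_j'}\le1+\EE|\theta I_j|^{4/3}\le1+Kh^{-4/3}$. On the event in question $\sum_{j\le s}I'_j\ge s-K$. By Markov's inequality its probability is at most $\exp(1-\theta s+Ksh^{-4/3})$.
\end{proof}

\begin{lem}\label{lem:dec}
\begin{enumerate}
\item Random decorations and the Boltzmann graph satisfy $\EE v^{4/3}\le K$. Random decorations also satisfy $\EE|e-\mu v|^{5/2}\le K$.
\item The probability that the Boltzmann graph has $n$ vertices but no 3-connected component with at least $n^{0.99}$ vertices is $n^{-\omega(1)}$.
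\item The expected number of high interior vertices in a random decoration is at most $K\pi_k$. So is the expected number of high vertices in the Boltzmann graph.
\end{enumerate}
\end{lem}
\begin{proof}
The network underlying a random edge decoration has law $R^vy^e/(z\,v!)$. The standard decomposition of networks \cite{BGW,Fusy} generates it by a branching process with four types.
\begin{itemize}
\item A \emph{general} network is a parallel composition of Poisson numbers of series and polyhedral networks and possibly the edge between the poles, conditioned to be non-empty. The Poisson means are at most $z$.
\item A \emph{non-series} network is a general one conditioned not to be a single series network.
\item A \emph{series} network is a non-series network followed by a general one.
\item A \emph{polyhedral} network is a rooted 3-connected map, chosen with probability proportional to $R^vz^e$, with the root edge deleted and all other edges replaced by general networks.
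\end{itemize}
The number of individuals is at least $v$ and at most $C(v+1)$. For a general network $\EE v=R\gD_x/z\le K$. Each other type is a general network conditioned on an event of probability at least $1/K$. By \eqref{eq:maps} and the tail bound for the order of $T^*$, the offspring numbers have $4/3$-th moments at most $K$. So Lemma~\ref{lem:GW} applies.

A random vertex decoration is a branching process of vertices and blocks. Each vertex has a Poisson number of blocks with mean $\gB_x(R,y)$, and the children of a block are its other vertices. The mean progeny is at most $K/(1-R\gB_{xx})\le K$. Choosing an edge at the root turns a block into a network. So the law of a block is at most $K$ times that of a general network, and Lemma~\ref{lem:GW} applies again. Finally, the components of the Boltzmann graph form a Poisson process. Its intensity is at most $R$ times the law of a vertex decoration with the root forgotten.

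(a) The bounds on $\EE v^{4/3}$ follow from Lemma~\ref{lem:GW} and Minkowski's inequality. By Theorem~\ref{thm:GN} and Lemma~\ref{lem:small}, the first two derivatives of $\log\rho$, $\log R$, and $\log z$ with respect to $\log y$ stay bounded as $\tau\to0$. Comparing the total weights at $y$ and at $ye^\theta$ gives
\[
\EE\exp\big(\theta(e-\mu v)-C\theta^2v\big)\le C\qquad(|\theta|\le1).
\]
With $\theta=\pm s^{-0.95}$ we obtain $\QQ(|e-\mu v|\ge s)\le C\exp(-s^{0.05})+\QQ(v>s^{1.9})\le Ks^{-2.53}$.

(b) Poisson offspring numbers above $n^{0.001}$ occur with probability $n^{-\omega(1)}$, and so do more than $n^{0.001}$ components. Otherwise some component has at least $n^{0.999}$ vertices. By Lemma~\ref{lem:GW}, apart from probability $n^{-\omega(1)}$ it has a block with at least $n^{0.995}$ vertices. By the same lemma for networks, the expected number of such blocks with no 3-connected component on at least $n^{0.99}$ vertices is $n^{-\omega(1)}$.

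(c) The expected number of individuals of all types is at most $K$. Each interior vertex is created by one individual, and its degree is determined by the descendants of that individual and an independent copy of $Y$. The second pole of a block and the middle vertex of a series network are high with probability at most $Kf_k(3)\le K\pi_k$.

Consider a polyhedral network. There are two corners at the root vertex next to the root edge, and no non-pole vertex is outer for both. By \eqref{eq:maps} and re-rooting, the map has in expectation at most $K\sigma_d\le Kp_{\ge d}$ non-pole vertices of degree at least $d$. As $f_k$ is non-decreasing, at most $K\pi_k$ of its non-pole vertices are high in expectation. For the Boltzmann graph the expectation is $R\,\QQ(Y\ge k)\le K\pi_k$.
\end{proof}

In case (S) we also need to know that a single decoration does not contain many high vertices. Put
\[
k^*=\frac{\log n}{\min\{\log\log n,\log(1/\tau)\}}.
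\]
For fixed $C,\gamma>0$ and $k\ge\gamma k^*$ we have
\begin{equation}\label{eq:conv}
\sum_{d\ge0}\frac{(C\tau)^d}{(k-d)_+!}\le n^{-\gamma+o(1)}.
\end{equation}
Indeed, for $h=\min\{1/(2C\tau),\log n/\log\log n\}$ we have $1/(k-d)_+!\le e^hh^{d-k}$, so the sum is at most $2e^hh^{-k}$.

\begin{lem}\label{lem:clump}
In case (S), fix $j\in\mathbb N$ and $\alpha,\gamma>0$. The probability that a random decoration has at most $n^\alpha$ vertices and at least $j$ non-pole vertices of degree at least $\gamma k^*$ is at most $n^{j(\alpha-\gamma)+o(1)}$.
\end{lem}
\begin{proof}
Delete interior vertices of degree one repeatedly, and call the result the \emph{skeleton}. Rooted trees have total weight $\vartheta/y$, where $\vartheta e^{-\vartheta}=\rho y$ and $\vartheta\le1$. By Lemma~\ref{lem:small}, $1-\vartheta=O(\tau)$. The skeleton has probability proportional to $(\vartheta/y)^vy^e/v!$. Its non-pole vertices carry independent Galton--Watson trees with Poisson$(\vartheta)$ offspring.

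Let $u$ be a non-pole vertex of skeleton degree $d\ge4$. Fix an embedding in which the poles, if any, share a face. Choose two consecutive edges at $u$, and move them to the far end of a new path of $h\le1/\tau$ edges starting at $u$. The result is a skeleton, its probability is multiplied by $\vartheta^h$ (counting all labellings), and $u$ now has degree $d-1$. There are $d$ choices of the two edges, and $\sum_{h\le1/\tau}\vartheta^h\ge c/\tau$. The operation is undone by choosing one of the $d-1$ edges at $u$.

Apply this to $j$ marked vertices until their degrees are at most three. If the skeleton had at most $n^\alpha$ vertices, it now has at most $Cn^\alpha/\tau$. So the expected number of $j$-tuples with skeleton degrees $d_1,\dots,d_j$, in skeletons with at most $n^\alpha$ vertices, is at most $\prod_i(Cn^\alpha/\tau)(C\tau)^{(d_i-3)_+}$. The same holds for shorter tuples.

List the non-pole skeleton vertices and then the tree vertices in breadth-first order. Their numbers of tree children are independent, and each is at least $r$ with probability at most $1/r!$. A tree vertex has one further edge. With $k=\lceil\gamma k^*\rceil$, a union bound over the first $n^\alpha$ vertices bounds our probability by
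\[
\Big(Kn^\alpha\sum_{d\ge0}(C\tau)^d/(k-d)_+!\Big)^j .
\]
Now use \eqref{eq:conv}.
\end{proof}

\section{Comparison with independent cells}\label{sec:transfer}

\subsection{A random walk estimate}
Under $\QQ$, give each black node a random vertex decoration and each leaf a random edge decoration, all independent. The \emph{size} $(v,e)$ of a decorated cell is the sum of the sizes of its decorations. Note that $v\ge1$. Let $Z_1,Z_2,\dots$ be independent decorated cells, and put
\[
S_i=\sum_{j\le i}\big(\chi(Z_j)-1,\ v(Z_j),\ e(Z_j)\big),\qquad\bar v=\EE v(Z_1)\le K,\qquad N=\fl{\frac n{2\bar v}}.
\]

\begin{lem}\label{lem:walk}
Let $\bs=(s_1,s_2,s_3)\in\mathbb Z^3$.
\begin{enumerate}
\item If the event $\mathcal E$ is determined by the numbers $v(Z_j)$, then
\[
\QQ(\mathcal E,\ S_i=\bs\text{ for some }i\ge r)\le\frac Kr\,\QQ(\mathcal E)+e^{-r/K}.
\]
\item If $|\bs-(0,n,m)|=O(n^{0.1})$, then $\QQ(S_i=\bs\text{ for some }i\ge N)\ge1/(Kn)$.
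\end{enumerate}
\end{lem}
\begin{proof}
Each value of $(\chi,v,e)$ in $\{0,1\}\times\{10,11\}\times\{20,21\}$ has probability at least $1/K$. So we can mark the cells independently, with some probability $\alpha\ge1/K$, in such a way that $(\chi,v,e)$ is uniform on this cube for a marked cell.

(a) Reveal the marks, the unmarked cells, and all numbers $v(Z_j)$. At most one $i$ gives the second coordinate $s_2$. Except with probability $e^{-r/K}$, at least $r/K$ of the first $r$ cells are marked. The other two coordinates of $S_i$ are then independent shifted binomial variables, and each takes any given value with probability at most $K/\sqrt r$.

(b) We first show that $\EE(e-\mu v)=0$ for a cell. The probability of a decorated cell is $(z/(3\tau))^{\chi-1}$ times the product of the weights of its decorations. Apply Jensen's inequality to the likelihood ratio of two parameter values, and use $\EE\chi=1$. It shows that $y'\mapsto\EE v\cdot\log\rho(y')+\EE e\cdot\log y'$ is maximal at $y'=y$. Differentiating gives the claim.

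Let $r=\alpha N/2$. Obtain $\tilde S_i$ from $S_i$ by replacing the increments of the marked cells among the first $N$ by their mean. Except with probability $e^{-n/K}$ there are between $r$ and $4r$ such cells. In that case, by the binomial local limit theorem, each $i\ge N$ with $|\tilde S_i-\bs|=O(\sqrt r)$ satisfies $S_i=\bs$ with conditional probability at least $cr^{-3/2}$. These events are disjoint. It therefore suffices to find, with probability at least $1/K$, at least $\sqrt r/\bar v$ such indices $i$.

Let $\Pi(a_1,a_2,a_3)=(a_1,a_3-\mu a_2)$. The walk $\Pi\tilde S_i$ has independent centred increments with $5/2$-th moments at most $K$. Lindeberg's replacement argument compares $\Pi\tilde S_{2N}/\sqrt n$ with a centred Gaussian vector of the same covariance. For a smooth bump function of radius $\sqrt{r/n}\ge1/K$, the error is at most $Kn^{-1/4}$. The covariance is at most $K$. In case (S) we have $\Pi\bs/\sqrt n=O(n^{-0.4})$. In case (D) this vector is bounded, and the covariance has a non-singular limit. In both cases
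\[
\QQ\big(|\Pi\tilde S_{2N}-\Pi\bs|\le\sqrt r\big)\ge1/K.
\]

Let $V_i$ be the second coordinate of $\tilde S_i$, and let $i_1$ be the first index with $V_{i_1}\ge s_2$. Each of the following fails with probability at most $Kn^{-0.1}$.
\begin{itemize}
\item $|\Pi\tilde S_i-\Pi\tilde S_{2N}|\le\sqrt r$ whenever $|i-2N|\le2n^{0.9}$. This is Kolmogorov's inequality.
\item $|i_1-2N|\le n^{0.9}$, and $V$ grows by at most $2\sqrt r$ in the $\fl{\sqrt r/\bar v}$ steps after $i_1$. This follows from the von Bahr--Esseen inequality.
\item $V_{i_1}\le s_2+\sqrt r$. The increments of $V$ are at least $1$, so the failure probability is at most $\sum_{h\ge0}\QQ(v(Z_1)>\sqrt r+h)\le Kr^{-1/6}$.
\end{itemize}
When all these events hold, the indices from $i_1$ to $i_1+\fl{\sqrt r/\bar v}$ are as required.
\end{proof}

\subsection{The code of a planar graph}
Let $M$ be a largest 3-connected component of $P$, if there is one. Choose uniformly an embedding of $M$, a corner, and a rooting of the resulting tree at a black node. Put the decorations of $M$ on the corresponding black nodes and leaves. The poles are ordered as they appear along the face, starting from its stem, and each decoration is relabelled in increasing order.

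The \emph{boundary} $\beta$ consists of the decorated root cell, the decorations of the three outer vertices and the two further edges, and the fragment. Let $\chi_0\le6$ be the number of black grandchildren of the root. The other cells, say $i$ of them, form a concatenation of $\chi_0$ complete words. The \emph{code} of $P$ is $\beta$ together with this word. The \emph{shifted code} $(\beta,Z_1,\dots,Z_i)$ is obtained by a uniform cyclic shift of the word. It satisfies
\begin{equation}\label{eq:hit}
S_i=\big(-\chi_0,\ n-v(\beta),\ m-e(\beta)\big).
\end{equation}
By the cycle lemma, a word with $\sum(\chi-1)=-\chi_0<0$ has exactly $\chi_0$ cyclic shifts that are concatenations of complete words. Under $\QQ$ the parts of $\beta$ are independent, and the fragment is a Boltzmann graph.

Call a code \emph{regular} if $|i-2N|\le n^{0.9}$, $v(\beta)\le n^{0.1}$, and every cell has $v\le n^{0.8}$. A \emph{window} consists of $N$ cyclically consecutive cells of the shifted code, starting at a prescribed position.

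\begin{lem}\label{lem:transfer}
\begin{enumerate}
\item Every code $\omega$ with $i\ge N$ has $\PP(\omega)\le Kn^2\,\QQ(\omega)$.
\item Whp the code of $P$ exists and is regular.
\item If $F\ge0$ is a function of $\beta$ and one window, then $\EE[F;\text{regular}]\le K\,\EE_\QQ F$, where under $\QQ$ the boundary and the $N$ cells are independent.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b$ be the probability that the Boltzmann graph has size $(n,m)$. We claim that
\begin{equation}\label{eq:b}
b\ge n^{-4}/K.
\end{equation}
Take any decorated rooted tree with a boundary, and form its closure. Surround the hexagon by a second hexagon, join corresponding vertices, and join one new white vertex to the three new black ones. All 4-cycles of this quadrangulation bound faces, so it defines a 3-connected map. Put the two further edge decorations on two of the nine new faces. Decorate the other seven faces by single edges and the three new black vertices by single vertices. Together with the fragment this is a planar graph, whose size exceeds the total size of the data by $(3,7)$.

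If $i\ge N$, a labelled graph arises in at most $Kn^2$ ways: there are at most $K$ choices for the 3-connected component, $O(n)$ for the added part, and $O(n)$ for the root. With probability at least $c$ we have $\chi_0\ge1$ and $v(\beta)\le n^{0.1}$. Now \eqref{eq:law}, the cycle lemma, and Lemma~\ref{lem:walk}(b) give $b\ge(Kn^2)^{-1}\cdot n^{-1}\cdot(Kn)^{-1}$, which is \eqref{eq:b}.

A code whose decorations and fragment have orders $v_1,v_2,\dots$ arises from at most $Cn!/\prod v_j!$ pairs of a graph and a set of choices. Each pair has probability $O(i^{-2})/|\mathcal P(n,m)|$. By \eqref{eq:law} and \eqref{eq:b}, its probability is at most $Kn^4i^{-2}\QQ(\omega)$. This proves (a). For a shifted code we obtain
\begin{equation}\label{eq:shift}
\PP(\omega)\le Kn^4i^{-3}\,\QQ(\omega).
\end{equation}

By \eqref{eq:b} and Lemma~\ref{lem:dec}(b), whp $M$ exists and $i\ge n^{0.99}/2$. If an irregular code satisfies \eqref{eq:hit}, then one of the following occurs:
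\begin{itemize}
\item $v(\beta)>n^{0.1}$;
\item one of the first $n$ cells has $v>n^{0.8}$;
\item the first $2N-n^{0.9}$ cells have at least $n-n^{0.1}$ vertices, or the first $2N+n^{0.9}$ cells have at most $n$.
\end{itemize}
By Lemma~\ref{lem:dec}(a) and the von Bahr--Esseen inequality, their union has $\QQ$-probability at most $Kn^{-1/15}$. Apply Lemma~\ref{lem:walk}(a) given $\beta$, and use \eqref{eq:shift}. The probability of an irregular code is at most $o(1)+Kn^{4-4\cdot0.99-1/15}=o(1)$, which proves (b).

For (c) we may assume, by shift invariance, that the window is $Z_1,\dots,Z_N$. Given $\beta$ and these cells, Lemma~\ref{lem:walk}(a) shows that \eqref{eq:hit} holds for some $i\ge3N/2$ with $\QQ$-probability at most $K/n$. Now use \eqref{eq:shift}.
\end{proof}

\subsection{High vertices}\label{sub:high}
From now on $L=\fl{n^{0.01}}$ and $3\le k\le\log^2n$. A black node of a finite tree is \emph{local} if it has a shield with at most $L$ black nodes. This does not depend on the root. Fix one such shield for each local node before the root is chosen. Every vertex of $P$ is then of one of the following kinds:
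\begin{enumerate}[label=(\roman*)]
\item an outer vertex;
\item a local node whose fixed shield contains the root;
\item a node that is visible in the cyclic word;
\item a non-local node;
\item an interior vertex of a decoration, or a vertex of the fragment.
\end{enumerate}
If $i\ge N$, a vertex specified before the root is chosen is of kind (ii) with probability at most $L/N$. A window determines which of its nodes are visible and high, except within distance $L$ of its ends. Three windows suffice to determine this for all nodes of a regular code.

\begin{lem}\label{lem:nonlocal}
The expected number of high non-local nodes on the event $i\ge N$ is $o(N\pi_k)$.
\end{lem}
\begin{proof}
Consider the decorated tree $T^*$. Let $\mathcal A$ be the event that $i\ge N$ and the root is non-local. Let $\Sigma$ be the total size of all decorations, and let $\Sigma'$ be the total size of those not incident with the root. The root of the code is uniform. Given a tree with root degree $d$, the $d+1$ decorations at the root are independent of the others. By Lemma~\ref{lem:transfer}(a), the expectation is therefore at most
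\begin{equation}\label{eq:nl}
Kn^3\sum_df_k(d)\sup_{\bs}\QQ(\mathcal A,\ \text{root degree }d,\ \Sigma'=\bs).
\end{equation}

Take an outcome of the last event and forget the decorations at the root. Graft decorated trees into the $d-3$ active slots, and choose the other four decorations at the root afresh. With probability at least $1/4$ the grafting is small and the new decorations have at most $Kd^2$ vertices and edges in total. The event $\mathcal A$ persists. Indeed, old fringe trees only grow, and a fringe tree that is cut off at a new edge and contains the root has more than $L$ black nodes. There are at most $Kd^4$ possible values of $\Sigma$. By Lemma~\ref{lem:graft}(a), the supremum in \eqref{eq:nl} is at most
\[
Kd^{10}q^{d-3}\sup_{\bs}\QQ(\mathcal A,\ \Sigma=\bs).
\]

By re-rooting, we may replace the root in $\mathcal A$ by a uniform non-root black node. If that node is non-local, then it is invisible. By the cycle lemma, $\QQ(\mathcal A,\Sigma=\bs)$ is at most
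\[
\frac6N\sup_{\bs'}\QQ\big(u_L\text{ is invisible in }Z_1\dots Z_{2L},\ S_i=\bs'\text{ for some }i\ge N\big).
\]
Lemmas~\ref{lem:deg}(b) and~\ref{lem:walk}(a) bound this by $Kn^{-2}L^{-1/6}$. By \eqref{eq:sum}, the expression \eqref{eq:nl} is at most $n^{1+o(1)}L^{-1/6}\pi_k=o(N\pi_k)$.
\end{proof}

Cut a window, without its first and last $L$ positions, into \emph{runs} of $2L$ consecutive positions. Let $\pi'_k$ be the $\QQ$-probability that the decorations of a cell contain a high interior vertex.

\begin{lem}\label{lem:lower}
\begin{enumerate}
\item Under $\QQ$, a run contains five or more visible high nodes with probability at most $L^{21}\pi_k^2$.
\item $\PP(\Delta(P)<k)\le K\exp\big(-cN(\pi_k+\pi_k')\big)+o(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $K_5$ is not planar, two of any five visible nodes share no face. Given the undecorated word, these two are high independently. Sum Lemma~\ref{lem:deg}(c), multiplied by $f_k(d)f_k(d')$, over all degrees and all pairs of positions, and use \eqref{eq:sum}.

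(b) Let $B$ count the visible high nodes in a run. By Lemma~\ref{lem:deg}(b) and \eqref{eq:sum}, $\EE_\QQ B=(2-o(1))L\pi_k$. If $\pi_k\le n^{-1/2}$, then (a) gives
\[
\QQ(B>0)\ge\tfrac14\big(\EE_\QQ B-2L\,\QQ(B\ge5)\big)\ge L\pi_k/4 .
\]
Otherwise $\QQ(B>0)\ge n^{-1/2}/2$. Alternate runs depend on disjoint sets of cells. So under $\QQ$ a window has no visible high node with probability at most $e^{-cN\pi_k}+n^{-\omega(1)}$. It has no high interior vertex with probability at most $e^{-N\pi'_k}$. Take the smaller bound and apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{The dense regime: Proof of Theorem~\ref{thm:dense}}\label{sec:dense}
We are in case (D), so $K$ is a constant.

\begin{lem}\label{lem:pi}
We have $w>1$ and $\pi_k=\Theta(k^{-1/2}w^{-k})$.
\end{lem}
\begin{proof}
Let $\phi(s)=\EE s^\xi$. Marking the edges at one pole in the decomposition of networks gives, as in \cite[Section 6]{DGN}, the equation $\Psi(\phi(s))=\log(1+ys)$, where
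\[
\Psi(s)=\log(1+zs)-\frac{Rz^2s}{1+Rz}-\frac{\gT(R,z,s)}{2R^2zs}.
\]
The function $\Psi$ is analytic and concave on $[0,1/q)$. The term containing $\sqrt{g_2}$ vanishes to order $3/2$ at $s=1/q$. Substitution in Theorem~\ref{thm:DGN} gives
\[
\Psi(1/q)=\log(1+yw),\qquad\Psi'(1/q)=\frac{3\tau^3(22+9\tau+\tau^2)}{2(3+\tau)(1+3\tau)^2}>0.
\]
So $\phi$ continues analytically along $[0,w)$. By Pringsheim's theorem its series converges there, and $\phi(w)=1/q$ and $\phi'(w)<\infty$. In particular $w>1$.

The variable $Y$ is compound Poisson. As in the proof of Lemma~\ref{lem:dec}, its jump intensity is at most $K$ times the law of $\xi$. Hence $\EE Yw^Y<\infty$. Tilt the laws of $Y$ and of the $\xi_j$ by $w^Y$ and $w^{\xi_j}$, and denote the tilted law and expectation by $\tilde\QQ$ and $\tilde\EE$. The tilted variables have finite means. With $G_d=Y+\xi_1+\dots+\xi_d$ we have
\[
w^k\pi_k=\EE w^Y\cdot\sum_{d\ge3}q^{-d}p_d\,\tilde\EE\big[w^{k-G_d};\,G_d\ge k\big].
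\]
By Lemma~\ref{lem:tail}, $q^{-d}p_d=\Theta(d^{-1/2})$ for large $d$.

As $\xi=1$ has positive probability, the renewal theorem shows that $G_d=k$ for some $d\le k$ with tilted probability at least $c$. Bounded values of $d$ contribute $o(1)$ to this probability. This gives the lower bound.

The sequence $G_d$ is strictly increasing. So the terms with $h\le d<2h$ sum to at most
\[
Ch^{-1/2}\,\tilde\QQ(G_{2h}\ge k)\le Ch^{-1/2}\min\{1,h/k\}.
\]
Summing over powers of two $h$ gives the upper bound.
\end{proof}

Let $u$ be the vertex of maximum degree in $P$ with the smallest label. Suppose $u$ belongs to $M$ and has degree $d$ there. It is outer for at most $3d$ of the $2e(M)$ corners. Also $2e(M)\ge4d$, because $M$ has minimum degree at least three. Thus, given $P$, the vertex $u$ is not of kind (i) with probability at least $1/4$. It is of kind (ii) with probability $o(1)$.

By Lemmas~\ref{lem:transfer}(c), \ref{lem:nonlocal}, and~\ref{lem:dec}(c), the expected number of high vertices of kinds (iii)--(v) on the regular event is $O(n\pi_k)$. With Lemma~\ref{lem:lower}(b) we conclude that
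\[
\PP(\Delta(P)\ge k)\le Cn\pi_k+o(1),\qquad\PP(\Delta(P)<k)\le Ce^{-cn\pi_k}+o(1).
\]
Take $k=\fl{(\log n-\frac12\log\log n)/\log w}+j$ for a fixed integer $j$. Lemma~\ref{lem:pi} gives $n\pi_k=\Theta(w^{-j})$ for large $n$, with constants independent of $j$. Letting $j\to\pm\infty$ proves the theorem.\qed

\section{The sparse regime: Proofs of Theorems~\ref{thm:two} and~\ref{thm:where}}\label{sec:sparse}
It suffices to prove both theorems along a further subsequence of any given subsequence. Theorem~\ref{thm:KM}(a) covers $m\le n+n^{1-\delta}$, so we may assume case (S).

By Lemma~\ref{lem:transfer}(b), whp the fragment has at most $n^{0.1}$ vertices. By Lemma~\ref{lem:transfer}(c) and Lemma~\ref{lem:clump} with $(j,\alpha,\gamma)=(1,0.1,1/2)$, whp its maximum degree is less than $k^*/2$. The fragment contains $P\setminus Q$. So whp
\begin{equation}\label{eq:rest}
n_Q=n-O(n^{0.1}),\qquad\ell=t+O(n^{0.1}),\qquad\Delta(P\setminus Q)<k^*/2.
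\end{equation}
We condition on such a graph $P\setminus Q$.

\subsection{Switching in the core and the forest}

\begin{lem}\label{lem:core}
Whp $n_c=\Theta(\sqrt{n\ell})=\Theta(\tau n)$.
\end{lem}
\begin{proof}
Let $j!\,a_j$ be the number of planar cores on $[j]$ with $j+\ell$ edges. The number of choices for $Q$ with $n_c=j$ is $A_j=\binom{n_Q}{j}j!\,a_j\,j\,n_Q^{n_Q-j-1}$. A core on $j$ vertices has $j+\ell$ edges that can be subdivided. A core on $j+1$ vertices has between $j+1-8\ell$ and $j+1$ vertices of degree two whose suppression leaves a simple graph. Hence
\[
\Big(1-\frac j{n_Q}\Big)\Big(1+\frac\ell j\Big)\le\frac{A_{j+1}}{A_j}\le\Big(1-\frac j{n_Q}\Big)\Big(1+\frac{21\ell}j\Big),
\]
where the lower bound holds whenever $A_j>0$ and the upper bound holds for $j\ge16\ell$. The ratio is at least $1+c\tau$ for $j\le\frac12\sqrt{n\ell}$, and at most $1-c\tau$ for $j\ge6\sqrt{n\ell}$. As $\tau\sqrt{n\ell}\to\infty$, the lemma follows.
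\end{proof}

In the next lemma we also condition on a core vertex set of this order. Let $X_k$ be the number of vertices of $Q$ of degree at least $k$.

\begin{lem}\label{lem:switch}
For $4\le k\le\log^2n$ and $s\ge1$ we have
\begin{enumerate}
\item $\EE X_k\le2n\sum_{d\ge0}(C\tau)^d/(k-1-d)_+!$;
\item $\PP(\Delta(Q)>k,\ X_k\le s)\le Cs(\tau+1/k)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u$ have degree $d\ge4$ in the core. On one of the paths of Section~\ref{sub:core}, choose a non-empty initial segment of the inner vertices that leaves at least two of them. Remove it and close the gap by an edge. There are at least $n_c-8\ell\ge n_c/2$ choices. In an embedding of the resulting graph choose two consecutive edges at $u$, which can be done in $d$ ways. Attach the removed segment to $u$ as a path, and move the two edges to its far end.

The result is a planar core with the same vertex set and the same number of edges. The degree of $u$ has dropped by one, and only one other degree has changed. To undo the switching, choose one of the $d-1$ edges at $u$ and one of at most $6\ell$ path ends. So the ratio of backward to forward choices is $O(\ell/n_c)=O(\tau)$.

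(a) By the switching, the expected number of vertices of core degree $d\ge3$ is at most $2\ell(C\tau)^{d-3}$. Assign core degree one to the vertices outside the core. Then for every $d\ge1$ the expected number of vertices of core degree $d$ is at most $n(C\tau)^{d-1}$. By the Pr\"ufer code, a given vertex has at least $j\le k$ children with probability at most $2/j!$, independently of the core. This proves (a).

(b) Suppose $X_k\le s$ and $u$ has degree more than $k$. If its core degree is at least four, apply the switching and keep the forest. Afterwards $u$ is one of at most $s+1$ vertices of degree at least $k$. Double counting, with weight $1/d$ for each switching, bounds the probability of this case by $Cs\tau$.

Otherwise $u$ occurs at least $k-3$ times before the last entry of the Pr\"ufer code. Replace one of these occurrences by another vertex, in at least $(k-3)(n_Q-1)$ ways. Again $u$ is then one of at most $s+1$ vertices of degree at least $k$. So there are at most $(s+1)n_Q$ ways back, and this case has probability at most $Cs/k$.
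\end{proof}

\subsection{Proof of Theorem~\ref{thm:where}}
(a) Since $\tau=\Theta(\sqrt{t/n})$, we must show that whp $\Delta(P)=(1+o(1))k^*$. The upper bound follows from Lemma~\ref{lem:switch}(a), \eqref{eq:conv}, and \eqref{eq:rest}.

The number of pendant edges at the root of a random vertex decoration is Poisson with mean $\rho y=\Theta(1)$. With Lemma~\ref{lem:deg}(a) this gives, for fixed $\gamma<1$ and $3\le k\le\gamma k^*$,
\begin{equation}\label{eq:pilow}
\pi_k\ge\max\{ck^{-8}q^k,\ c^k/k!\}\ge n^{-\gamma-o(1)}.
\end{equation}
The lower bound now follows from Lemma~\ref{lem:lower}(b).

(b) Here $\tau\nu=o(1)$. Let $k=\fl{\nu+\varepsilon}+2$. Lemma~\ref{lem:switch}(a), Stirling's formula, and the definition of $\nu$ give
\[
\EE X_k\le\frac{2n}{(k-1)!}\sum_{d\ge0}(C\tau k)^d=O(\nu^{-\varepsilon}).
\]
With \eqref{eq:rest} this proves the upper bound.

For the lower bound, view the first $n_Q-n_c-1$ entries of the Pr\"ufer code as balls thrown into $n_Q$ bins. We have $n_Q\sim n$ and $n_c=o(n\log\log n/\log n)$. Under these conditions \cite[Theorem 4.1 and Lemma 2.11]{KM} show that whp the maximum load is at least $\fl{\nu-\varepsilon}$. By symmetry, whp it is attained by a vertex outside the core. The degree of that vertex is its load plus one.

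(c) Here $q\nu\to\infty$ and $K=(\log n)^{O(1)}$. Fix $j$ and let $k=\fl\nu+j$. Since $n\ge(\nu/e)^\nu$, Lemma~\ref{lem:deg}(a) gives $N\pi_k\ge(q\nu/e)^\nu(\log n)^{-O(1)}\ge2^\nu$. By Lemma~\ref{lem:lower}(b), whp $\Delta(P)\ge k$.\qed

\subsection{Proof of Theorem~\ref{thm:two}}
If $\tau\le1/\log n$, then Theorem~\ref{thm:where}(b) with $\varepsilon=1/3$ applies. So assume $\tau>1/\log n$, and put $\Lambda=\tau^{-1/2}\le\sqrt{\log n}$. Then $Ke^{-c\Lambda}=o(1)$. Let $k\ge3$ be minimal with
\[
N(\pi_k+\pi'_k)\le\Lambda .
\]
Theorem~\ref{thm:where}(a) and Lemma~\ref{lem:lower}(b) show that $k$ exists and that $k\le\log n$. By \eqref{eq:pilow} we have $k\ge0.99k^*$. By minimality and Lemma~\ref{lem:lower}(b), whp
\begin{equation}\label{eq:final}
\Delta(P)\ge k-1.
\end{equation}

We claim that whp $X_k\le C\Lambda$. Consider a window under $\QQ$. Each of the following fails with probability $O(e^{-\Lambda}+n^{-0.1})$.
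\begin{itemize}
\item At most $C\Lambda$ runs contain a visible high node, and at most $C\Lambda$ cells contain a high interior vertex. This is Chernoff's bound, applied separately to odd runs, even runs, and cells.
\item No run contains five visible high nodes. This follows from Lemma~\ref{lem:lower}(a).
\item No decoration with at most $n^{0.8}$ vertices, in the window or in $\beta$, contains six high interior vertices. This is Lemma~\ref{lem:clump} with $(j,\alpha,\gamma)=(6,0.8,0.99)$.
\end{itemize}
By Lemma~\ref{lem:transfer}, whp these statements hold in three windows whose runs cover the code of $P$. The fragment has no high vertex whp. By Lemma~\ref{lem:nonlocal}, whp there are at most $\Lambda$ high non-local nodes. So for some constant $C_0$, whp at most $C_0\Lambda$ high vertices are not of kind (ii).

If $X_k>C_0\Lambda$, specify $\fl{C_0\Lambda}+1$ high vertices before the root is chosen. One of them is of kind (ii) with probability $O(\Lambda L/N)=o(1)$. This proves the claim with $C=C_0$.

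Lemma~\ref{lem:switch}(b) and \eqref{eq:rest} now give
\[
\PP(\Delta(P)>k)\le C\Lambda(\tau+1/k)+o(1)=o(1),
\]
because $\Lambda\tau=\sqrt\tau$ and $k\ge0.99\log n/\log\log n$. Together with \eqref{eq:final}, whp $\Delta(P)\in\{k-1,k\}$.\qed

\section{Discussion}\label{sec:disc}
Our comparison with independent cells loses a constant factor in the dense regime. It therefore gives a bounded window but no limit law.

\begin{question}
For $m=\fl{\mu n}$, is there a constant $a>0$ such that $\PP(\Delta(P(n,m))<k)=\exp(-ank^{-1/2}w^{-k})+o(1)$?
\end{question}

When $m-n=o(n)$ is at least of order $t^*$, the two values in Theorem~\ref{thm:two} are defined through $\pi_k+\pi_k'$, and we have computed them only to first order. In their range of $m$, Kang and Missethan also locate the maximum degree outside the largest component; we have not extended that part of their theorem. Our estimates also leave out the densest planar graphs.

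\begin{question}
How does $\Delta(P(n,m))$ behave when $m=3n-o(n)$?
\end{question}

\end{document}
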